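\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Centers and medians of Helly graphs without local search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A graph is {\em Helly} if pairwise intersecting balls always share a vertex. Ducoffe proved that, for any non-negative vertex costs, a central vertex of a Helly graph with $n$ vertices and $m$ edges can be found w.h.p.\ in $\tilde{\cal O}(m\sqrt{n})$ time. We give a short self-contained proof of this theorem, with the better bound ${\cal O}(m\log^2 n)$. It rests on one observation: a vertex can be walked into a ball, in linear time, without leaving any ball that meets the target. The same lemmas give a median in ${\cal O}(m\log^2 n)$ time, and all the medians if the costs are positive. They also give a short proof of the companion result on the radius of $k$-Helly and almost $k$-Helly graphs.
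\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ is a connected unweighted graph with $n\geq 2$ vertices and $m$ edges, and $d$ is its distance. For an integer $r\geq 0$, the {\em ball} $N^r[v]$ consists of the vertices within distance $r$ of $v$, and $N[v]=N^1[v]$. Given costs $c:V\to[0,\infty)$, put
$$e_c(v)=\max_{w\in V}c(w)\,d(v,w), \qquad TD_c(v)=\sum_{w\in V}c(w)\,d(v,w).$$
Two problems are considered.
\begin{itemize}
\item {\sc Center}: find a minimizer of $e_c$, called a {\em central vertex}.
\item {\sc Median}: find a minimizer of $TD_c$, called a {\em median}.
\end{itemize}
For unit costs we drop the subscript, and $rad(G)=\min_v e(v)$ is the {\em radius}. The Hitting Set Conjecture excludes truly subquadratic algorithms for these problems on general sparse graphs~\cite{AVW16}. They become easier on {\em Helly graphs}, in which every family of pairwise intersecting balls has a common vertex.

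\medskip
\noindent
Ducoffe~\cite{Duc20} solved both problems on Helly graphs in randomized $\tilde{\cal O}(m\sqrt n)$ time, by a local search started from the best vertex of a random sample. His proof uses the theorems that local minima of $e_c$ and $TD_c$ are global~\cite{Dra89,BaC02}. To perform one move, he computes a {\em gate} and a {\em pseudo-gate} for every vertex, with routines from~\cite{ChD94,DuD19}, and uses them to test all the neighbours of the current vertex.

For unit costs, Dragan, Ducoffe and Guarnera~\cite{DDG21} made the center algorithm deterministic, by combining this move with bounds on hyperbolicity. Chalopin et al.~\cite{CCDDV25} extended the local search to other classes. Near-linear time is known for the value $rad(G)$ in Helly graphs~\cite{DDHV25}, and for {\sc Center} with costs in the subclass of dually chordal graphs~\cite{Duc26}. We know of no earlier near-linear algorithm for a central vertex or a median of an arbitrary Helly graph.

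\subsection*{Our Contributions}

\paragraph{Helly graphs.} All our proofs start from the definitions and use no outside result.
\begin{itemize}
\item The main result is a simpler proof of~\cite[Theorem 1]{Duc20}, with running time ${\cal O}(m\log^2 n)$ (Theorem~\ref{thm:center}). The algorithm repeatedly walks towards a random vertex that is too far away, always moving to the closer neighbour that shares the most neighbours with the current position. Such a walk never undoes the work of earlier ones. The proof needs no theorem on local minima, no table of gates or pseudo-gates, and no comparison of eccentricities.
\item The same move shows that a best neighbour for $TD_c$ is either a median or points towards the medians. Hence {\sc Median} is solved by binary search, also in ${\cal O}(m\log^2 n)$ time (Theorem~\ref{thm:median}).
\end{itemize}
With zero costs allowed we find one median, and we list all of them when they form a clique, as they do for positive costs. The listing in~\cite[Theorem 2]{Duc20} is stated for non-negative costs, but its proof also needs the medians to form a clique. This can fail: on a path with cost $1$ at both ends and $0$ elsewhere, every vertex is a median. We do not treat the listing problem in that case.

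Several ingredients have earlier sources. The neighbour we move to is a pseudo-gate in the sense of~\cite{DuD19,Duc20}, and its existence underlies the dismantling of Helly graphs~\cite{BaP89}. Lemmas~\ref{lem:count} and~\ref{lem:eval} are a condensed form of the gate technique of~\cite{ChD94,DuD19,Duc20}. Lemma~\ref{lem:sample} is a standard sampling argument, as in~\cite{BEHW87,Cla95}, and inequalities like~(\ref{eq:exchange}) go back to~\cite{BaC02}. Cutting at a best neighbour is classical on trees~\cite{KaH79}; see also~\cite{CCDDV25}. Binary search in graphs is from~\cite{EKS16}, and its version with sampled medians is from~\cite{DLU20}. What we add is the walk of Theorem~\ref{thm:center} and the cut of Lemma~\ref{lem:cut}(ii).

\paragraph{$k$-Helly graphs.} The remaining result of~\cite{Duc20} is an $\tilde{\cal O}(m\sqrt{kn})$-time algorithm for the radius of $k$-Helly graphs, with an additive error under a relaxed Helly property. We derive it from our sampling lemma, with running time ${\cal O}(km\log^3 n)$ (Theorem~\ref{thm:k}). In the exact case this bound already follows from the work of Dragan, Ducoffe, Habib and Viennot on radius certificates~\cite{DDHV25}. Like them, we use greedy set cover on samples~\cite{SeM10}.

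\section{Centers and medians in Helly graphs}\label{sec:helly}

In this section $G$ is Helly. Arithmetic on costs, including rounding, takes unit time. Our algorithms are always correct, and only their running time is random. Recall that $N^r[u]$ and $N^{r'}[v]$ meet if and only if $d(u,v)\leq r+r'$.

\paragraph{Steps.} The Helly property is used only in the next two lemmas.

\begin{lemma}\label{lem:count}
Let $x,a\in V$ and $j\geq 0$. If $g$ maximizes $|N[g]\cap N[x]|$ among the vertices of $N^j[a]$, then $N[g]\cap N[x]=N^{j+1}[a]\cap N[x]$.
\end{lemma}

\begin{proof}
Let $T=N^{j+1}[a]\cap N[x]$. Every $y\in N^j[a]$ satisfies $N[y]\cap N[x]\subseteq T$. The balls $N[u]$, $u\in T$, all contain $x$ and all meet $N^j[a]$. By the Helly property some $y\in N^j[a]$ lies in all of them. So the maximum is $|T|$.
\end{proof}

For $x\neq a$, a {\em step from $x$ towards $a$} is a maximizer $x'$ as in Lemma~\ref{lem:count}, with $j=d(x,a)-1$. Thus
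\begin{equation}\label{eq:step}
N[x]\cap N^{d(x,a)}[a]\subseteq N[x'].
\end{equation}
In particular $x'$ is adjacent to $x$. So a step is found by taking, among the neighbours of $x$ that are closer to $a$, one that has the most neighbours in $N[x]$.

\begin{lemma}\label{lem:step}
Let $x'$ be a step from $x$ towards $a$. If $d(x',w)>d(x,w)$, then $x$ lies on a shortest $aw$-path.
\end{lemma}

\begin{proof}
Put $t=d(x,a)$ and $r=d(x,w)$, and suppose that $d(a,w)\leq t+r-1$. Then $w\neq x$, so $r\geq1$. The balls $N[x]$, $N^t[a]$ and $N^{r-1}[w]$ pairwise meet, so they have a common vertex. By~(\ref{eq:step}) this vertex is in $N[x']$. Hence $d(x',w)\leq r$.
\end{proof}

\paragraph{Sampling.} The next lemma does not depend on the graph. Samples are counted with multiplicity.

\begin{lemma}\label{lem:sample}
Fix a family ${\cal F}$ of at most $n^q$ subsets of $V$, and let $s=\lceil (q+3)\log_2 n\rceil$. Consider a process that holds a set $K\subseteq V$ and runs in rounds while $K\neq\emptyset$. In each round it draws $s$ independent uniform samples from $K$. It then either stops, or replaces $K$ by $K\setminus F$ for some $F\in{\cal F}$ containing at least half of the samples. However these choices are made, there are ${\cal O}(\log n)$ rounds with probability at least $1-n^{-2}$.
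\end{lemma}

\begin{proof}
Condition on the history before a round. A fixed $F$ with $|F\cap K|<|K|/16$ contains at least half of the samples with probability at most $2^s16^{-s/2}=2^{-s}$. So some such $F\in{\cal F}$ does with probability at most $n^{-3}$. There are at most $n$ rounds, since $K$ shrinks in each round that does not stop. Hence, with probability at least $1-n^{-2}$, every such round removes at least a sixteenth of $K$.
\end{proof}

\paragraph{Main Result.}

\begin{theorem}\label{thm:center}
For every Helly graph and all non-negative costs $c$, a central vertex can be computed w.h.p.\ in ${\cal O}(m\log^2 n)$ time.
\end{theorem}

\begin{proof}
For $R\geq0$ let $B_R(w)=\{v\in V\mid c(w)\,d(v,w)\leq R\}$, and let $R^*=\min_v e_c(v)$. We maintain a vertex $x$, initially arbitrary, and a number $R\leq R^*$, initially $0$. Say that $w$ is {\em served} if $x\in B_R(w)$. Once every vertex is served we have $e_c(x)\leq R\leq R^*$, so $x$ is central. To serve a vertex $a$ with $c(a)>0$, do the following.
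\begin{enumerate}
\item Raise $R$, if necessary, to the least value at which $B_R(a)$ meets $B_R(w)$ for every $w\in V$.
\item While $x\notin B_R(a)$, replace $x$ by a step from $x$ towards $a$.
\end{enumerate}
The bound $R\leq R^*$ is preserved, because a central vertex lies in all the sets $B_{R^*}(w)$.

\smallskip
\noindent
{\em Served vertices stay served.} Raising $R$ does no harm. Suppose that a step goes from $x\in B_R(w)$ to $x'\notin B_R(w)$, and pick $v\in B_R(a)\cap B_R(w)$. Since $x\notin B_R(a)$, we have $d(v,a)<d(x,a)$. Since $x'\notin B_R(w)$, we have $d(v,w)\leq d(x',w)-1=d(x,w)$. Adding these gives $d(a,w)<d(a,x)+d(x,w)$, contrary to Lemma~\ref{lem:step}.

\smallskip
\noindent
{\em Serving $a$ takes ${\cal O}(m)$ time.} Run a breadth-first search (BFS) from $a$. With $D=d(a,w)$, the least $R$ at which $B_R(a)$ meets $B_R(w)$ is the minimum of $\max\{c(a)i,\,c(w)(D-i)\}$ over the integers $0\leq i\leq D$. It is attained by rounding $c(w)D/(c(a)+c(w))$ up or down, so part~1 takes ${\cal O}(n)$ time. In part~2, a step from $x$ is found by marking $N[x]$ and scanning the adjacency lists of its vertices. The walk follows a shortest path, so each vertex lies in $N[x]$ for at most three positions $x$. Thus the whole walk takes ${\cal O}(m)$ time.

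\smallskip
\noindent
{\em The algorithm.} In each round, compute the set $K$ of unserved vertices by a BFS from $x$. If $K\neq\emptyset$, draw $s=\lceil5\log_2n\rceil$ samples from $K$ and serve them one after another. (Unserved vertices have positive cost.) The set $F$ of served vertices now contains all the samples, and the new $K$ is $K\setminus F$. For a fixed $x$, the sets $\{w\mid c(w)\,d(x,w)\leq R\}$ are nonempty and nested as $R$ varies, so there are at most $n^2$ possible sets $F$ in all. By Lemma~\ref{lem:sample} there are w.h.p.\ ${\cal O}(\log n)$ rounds, each taking ${\cal O}(m\log n)$ time.
\end{proof}

\paragraph{Medians.} Here we need two more lemmas. One shows that a best neighbour gives a direction for binary search, and the other finds a best neighbour.

\begin{lemma}\label{lem:cut}
Let the costs be positive, and let $y$ be a median.
\begin{enumerate}
\item[(i)] If $x$ is not a median, or if $d(x,y)\geq2$, then a step $x'$ from $x$ towards $y$ satisfies $TD_c(x')<TD_c(x)$. In particular, the medians form a clique.
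\item[(ii)] If $v$ minimizes $TD_c$ on $N[z]$ and is not a median, then $d(v,y)<d(z,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $d(x,y)=1$ then $x'=y$ and we are done. Otherwise let $y'$ be a step from $y$ towards $x$. For every vertex $w$,
\begin{equation}\label{eq:exchange}
d(x',w)+d(y',w)\leq d(x,w)+d(y,w).
\end{equation}
Indeed, if $d(x',w)=d(x,w)+1$, then $x$ is on a shortest $yw$-path by Lemma~\ref{lem:step}, so $d(y',w)\leq d(y',x)+d(x,w)=d(y,w)-1$. The case $d(y',w)=d(y,w)+1$ is symmetric, and in the remaining case neither distance grows. For $w=x'$ the inequality is strict: the first distance drops, and the second does not grow by Lemma~\ref{lem:step}, as $y$ is not on a shortest $xx'$-path. Summing with weights $c(w)$ gives $TD_c(x')+TD_c(y')<TD_c(x)+TD_c(y)$. Now use $TD_c(y)\leq TD_c(y')$.

(ii) Let $v'$ be a step from $v$ towards $y$. By (i) and the choice of $v$, we have $v'\notin N[z]$. Hence $v\neq z$ and $d(v',z)>d(v,z)$. By Lemma~\ref{lem:step}, $v$ lies on a shortest $yz$-path.
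\end{proof}

\begin{lemma}\label{lem:eval}
Given $z\in V$, the values $TD_c(v)$ for all $v\in N[z]$ can be computed in total time ${\cal O}(m)$.
\end{lemma}

\begin{proof}
Compute $\ell(w)=d(z,w)$ and $\mu(w)=|N[w]\cap N[z]|$ for all $w$. For $j\geq0$, let $g_j(w)$ be a maximizer of $\mu$ on $N^j[w]$. We can take $z$ if $j\geq\ell(w)$, and $w$ if $j\leq\ell(w)-3$, since then $\mu$ vanishes on the ball. Call the other pairs $(w,j)$ {\em relevant}; there are at most two for each $w$. We handle them by increasing $j$: we have $g_0(w)=w$, and for $j\geq1$ we let $g_j(w)$ be the best of the vertices $g_{j-1}(u)$, $u\in N[w]$. This takes ${\cal O}(m)$ time.

For $v\in N[z]$ we have $|d(v,w)-\ell(w)|\leq1$, and so
$$d(v,w)=\ell(w)+1-\#\bigl\{j\in\{\ell(w)-2,\ell(w)-1\}\ \big|\ d(v,w)\leq j+1\bigr\}.$$
By Lemma~\ref{lem:count}, an index $j\geq0$ is counted exactly when $g_j(w)\in N[v]$. A negative index is counted only for $w=v$, and then exactly once. Let $\beta(g)$ be the sum of $c(w)$ over the relevant pairs $(w,j)$ with $g_j(w)=g$. Then
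$$TD_c(v)=\sum_{w\in V}c(w)(\ell(w)+1)-c(v)-\sum_{g\in N[v]}\beta(g).$$
The first sum does not depend on $v$, and the last one takes ${\cal O}(|N[v]|)$ time.
\end{proof}

\begin{theorem}\label{thm:median}
For every Helly graph and all non-negative costs $c$, a median can be computed w.h.p.\ in ${\cal O}(m\log^2 n)$ time. If the medians form a clique, and in particular if $c$ is positive, all of them can be listed within the same time.
\end{theorem}

\begin{proof}
Suppose first that $c$ is positive. Start from $K=V$. In each round, draw $s=\lceil5\log_2n\rceil$ samples from $K$, run a BFS from each, and let $z\in V$ minimize the sum of the distances to the samples. Use Lemma~\ref{lem:eval} to find a minimizer $v$ of $TD_c$ on $N[z]$, and record it. Remove from $K$ the set $F=\{u\mid d(v,u)\geq d(z,u)\}$.

The differences $d(v,u)-d(z,u)$ lie in $\{-1,0,1\}$, and their sum over the samples $u$ is non-negative by the choice of $z$. So $F$ contains at least half of the samples. There are at most $n^2$ possible sets $F$, and by Lemma~\ref{lem:sample}, $K$ is w.h.p.\ empty after ${\cal O}(\log n)$ rounds, each taking ${\cal O}(m\log n)$ time. Some round removes a median, and by Lemma~\ref{lem:cut}(ii) the vertex $v$ of that round is a median. So we output the best recorded vertex.

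If some costs are zero, run the algorithm for $c+\varepsilon$ with $\varepsilon>0$ small enough that its medians are medians for $c$. This amounts to comparing the pairs $(TD_c,TD)$ lexicographically. Finally, if the medians form a clique, they all lie in $N[y]$ for the median $y$ that we found, and Lemma~\ref{lem:eval} lists them.
\end{proof}

\section{The radius of $k$-Helly graphs}\label{sec:k}

Following~\cite{Duc20}, call $G$ {\em $(k,\alpha)$-Helly} if, whenever every $k$ or fewer balls of a family have a common vertex, the whole family has a common vertex after all radii are increased by $\alpha$. The case $\alpha=0$ defines the {\em $k$-Helly} graphs. Every graph is $n$-Helly, so we may assume $k\leq n$. Then $km\leq m\sqrt{kn}$, and the next statement contains~\cite[Theorems 3 and 4]{Duc20}.

\begin{theorem}\label{thm:k}
Given $k$ and a $(k,\alpha)$-Helly graph $G$, an integer $r$ with $r\leq rad(G)\leq r+\alpha$ can be computed w.h.p.\ in ${\cal O}(km\log^3 n)$ time.
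\end{theorem}

It suffices to prove the following lemma. Indeed, regard $-1$ as rejected and $n-1$ as accepted. Bisection then finds an accepted $r$ such that $r-1$ is rejected, using ${\cal O}(\log n)$ tests.

\begin{lemma}\label{lem:test}
For every integer $r\geq0$ there is a test, running w.h.p.\ in ${\cal O}(km\log^2n)$ time, that rejects only if $rad(G)>r$ and accepts only if $rad(G)\leq r+\alpha$.
\end{lemma}

\begin{proof}
Say that $w$ {\em covers} $v$ if $d(v,w)>r$. Start from $K=V$. In each round, draw $s=\lceil(k+3)\log_2n\rceil$ samples from $K$ and run a BFS from each. Choose $w_1,\ldots,w_k\in V$ greedily, each covering as many still uncovered samples as possible. Let $F$ be the set of all the vertices that they cover. If $F$ contains fewer than half of the samples, accept. Otherwise remove $F$ from $K$, and reject if $K$ becomes empty.

On rejection every vertex is covered, so $rad(G)>r$. If some $k$ or fewer balls of radius $r$ have no common vertex, their centers cover $V$. Each greedy choice then covers at least a $1/k$ fraction of the remaining samples, so at most $(1-1/k)^ks<s/2$ stay uncovered, and the test cannot accept. On acceptance, therefore, any $k$ or fewer balls of radius $r$ have a common vertex, and $rad(G)\leq r+\alpha$.

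The greedy choices take ${\cal O}(sn)$ time if we keep, for every vertex, the number of uncovered samples that it covers. The set $F$ is found by $k$ more searches, so a round takes ${\cal O}(sm)$ time. There are at most $n^k$ possible sets $F$, and Lemma~\ref{lem:sample} gives ${\cal O}(\log n)$ rounds with probability at least $1-n^{-2}$.
\end{proof}

\end{document}
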